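\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorema}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\inv}{^{-1}}
\newcommand{\cone}{\mathring{c}}
\newcommand{\red}{/\!/}
\newcommand{\II}{\mathrm{II}}

\begin{document}

\title[Contact and symplectic quotients at arbitrary levels]
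{Contact and Symplectic Quotients at Arbitrary Levels:
Stratification and Uniqueness of the Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a contact quotient at any value of the moment map is a
Whitney stratified space with explicit conical neighborhoods, provided
only that the reducing group acts properly on the level set. No
invariant contact form, co-orientation or coadjoint slice is needed.
This extends a theorem of Lerman and Willett and answers a question of
Willett. The same holds for symplectic quotients. Properness cannot be
replaced by the assumption that the action is free and the quotient is
Hausdorff. We also prove that the germ of a symplectic or co-oriented
contact quotient determines its link up to a strict contact isometry,
and we characterize the symplectic germs that are orbifolds.
\end{abstract}

\maketitle

\section{Introduction}

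The reduction theorem of Marsden, Weinstein and Meyer requires a group
to act freely and properly on one level set of a moment map. The
singular theory gives up freeness, but asks in exchange for properness
on the whole manifold. Arms, Marsden and Moncrief found that the
singularities of the zero level set are quadratic \cite{AMM}. Sjamaar
and Lerman stratified the quotient for compact groups \cite{SL}, and
Bates and Lerman did so for proper actions at locally closed coadjoint
orbits \cite{BL}. All values of the moment map of a proper action are
covered in \cite{LW} and in \cite{OR}, where the Whitney conditions are
also proved. The normal form of Diez and Rudolph \cite{DR}, which
extends to infinite dimensions, assumes that the stabilizer of the
value acts properly on the whole manifold.

Less is known in contact geometry. Lerman and Willett showed that the
quotient at zero of a co-oriented contact manifold by a proper action
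is locally a ball times a cone on a compact stratified space
\cite{LW}. Willett \cite{Wi} introduced the quotient
$\Phi\inv(\R^+\mu)/K_\mu$ at $\mu\in\fg^*$. Here $\Phi$ is the moment
map of an invariant contact form and $K_\mu$ is the connected subgroup
with Lie algebra $\fk_\mu=\fg_\mu\cap\ker\mu$. He stratified this
quotient by contact manifolds when the coadjoint action has a convex,
dilation invariant slice at $\mu$, and he left open whether there is a
stratification theorem for general proper actions. (His theorem is
stated with $K_\mu$ proper on the level set. Its proof applies
\cite{LW} to a cross-section, and so uses properness there.) Regular
reduction has since been extended to contact groupoids \cite{ZZ}, and
to arbitrary contact structures and weakly regular values
\cite{GG,LRVZ}. For work on reduced dynamics, including that of Xia and
Xin in the singular case, see the survey \cite{PA}.

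Our first theorem treats singular reduction at every value. Let $G$ act
on a contact manifold $(M,\xi)$ by contactomorphisms. Let
$\pi:P\to M$ be the bundle of nonzero covectors that annihilate $\xi$,
and define $\Psi:P\to\fg^*$ by $\langle\Psi(p),X\rangle=p(X_M)$. Put
$$
Z_\mu=\pi(\Psi\inv(\mu)),\qquad
G_{[\mu]}=\{g\mid Ad^\dagger(g)\mu\in\R^\times\mu\},\qquad
\fk_{[\mu]}=\fg_{[\mu]}\cap\ker\mu .
$$
The algebra $\fk_{[\mu]}$ is the one used for regular reduction in
\cite{LRVZ,GG}. If there is an invariant contact form, then
$Z_\mu=\Phi\inv(\R^\times\mu)$, and $\Phi\inv(\R^+\mu)$ is open in
$Z_\mu$.

\begin{theorema}\label{thmA}
Let a Lie group $G$ act on a contact manifold $(M,\xi)$ by
contactomorphisms, and let $\mu\in\fg^*$. Let $L$ be a Lie subgroup of
$G_{[\mu]}$ with $\fl\supset\fk_\mu$, and let $Z$ be an invariant open
subset of $Z_\mu$ on which $L$ acts properly.

Then the connected components of the orbit type sets of $Z/L$ are
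manifolds and form a Whitney stratification. Every point has a
neighborhood isomorphic to a ball times a cone on a compact stratified
space. Near the image of $x\in Z$ the quotient is diffeomorphic to a
linear model for the compact group $L_x$
(Definition~\ref{def_model}). The model is contact if
$\fl=\fk_{[\mu]}$ and symplectic otherwise.

If $\fl=\fk_{[\mu]}$ and $L_x$ preserves a co-orientation of $\xi_x$,
then $\xi$ induces a contact structure on the stratum of $x$, and the
link is the contact quotient of a standard sphere.
\end{theorema}

The contact theorem of \cite{LW} is the case $\mu=0$, $L=G$ for a proper
action that preserves a contact form. Taking $L=K_\mu$ answers
Willett's question: for a proper action his quotient is stratified
whenever it is Hausdorff (Corollary~\ref{cor_willett}). The same proof
restores the properness hypothesis of regular reduction to singular
symplectic reduction.

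\begin{theorema}\label{thmB}
Let $\Phi:M\to\fg^*$ be an equivariant moment map for a symplectic
action of a Lie group $G$ on $(M,\omega)$. Suppose that $G_\mu$ acts
properly on $\Phi\inv(\mu)$. Then the connected components of the orbit
type sets of $\Phi\inv(\mu)/G_\mu$ are symplectic manifolds and form a
Whitney stratification. The quotient is locally diffeomorphic to
symplectic linear models, by maps that are symplectic on each stratum.
Every point has a neighborhood isomorphic to a ball times a cone on the
contact quotient of a standard sphere.
\end{theorema}

It is natural to hope that compact isotropy groups and a Hausdorff
quotient would be enough for these two theorems. This is false, even
for free actions (Example~\ref{ex_sharp}).

The link in \cite{SL,LW} is built from the action, and very different
actions can have the same quotient. Our next result says that the link
nevertheless depends only on the quotient, and that its metric does
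too. For a unitary representation $V$ of a compact group $H$ with
quadratic moment map $\Phi_V$, put $V_0=\Phi_V\inv(0)/H$. The local
models of symplectic and of co-oriented contact quotients are $V_0$ and
$V_0\times\R$. We call the image of the origin the vertex.

\begin{theorema}\label{thmC}
Let $V$ and $V'$ be unitary representations of compact Lie groups $H$
and $H'$. The following are equivalent.
\begin{enumerate}
\item The germs of $V_0\times\R$ and $V_0'\times\R$ at the vertices are
contactomorphic, preserving the co-orientations.
\item The germs of $V_0$ and $V'_0$ at the vertices are
symplectomorphic.
\item There is a graded regular symplectomorphism $V_0\to V_0'$ that is
a holomorphic isometry on every stratum and identifies the algebras
$\C[V']^{H'}$ and $\C[V]^H$ of holomorphic invariants.
\end{enumerate}
The map in (3) can be chosen to restrict to a diffeomorphism of the
links that preserves the strata, their contact forms and their metrics.
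\end{theorema}

Thus a smooth symplectic germ determines the complex variety
$V\red H_\C$. Herbig, Schwarz and Seaton asked when $V_0$ is an
orbifold \cite{HSS1}. They excluded this for large representations and
treated the groups $S^1$ and $SU(2)$, in several cases only for regular
or graded regular maps. Later they studied isomorphisms of quotients by
groups whose identity component is a torus \cite{HSS2}. By
Theorem~\ref{thmC}, the existence of a smooth symplectomorphism with an
orbifold already implies that of a graded regular one. We also obtain a
criterion valid for all compact groups.

\begin{theorema}\label{thmD}
A neighborhood of the vertex in $V_0$ is symplectomorphic to a
symplectic orbifold if and only if there are a complex subspace
$\fc\subset V$ and a finite group $\Gamma\subset U(\fc)$ with
$$
\Phi_V\inv(0)=H\cdot\fc\qquad\text{and}\qquad
\R[V]^H|_\fc=\R[\fc]^\Gamma .
$$
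In that case, if the union of the closed $H_\C$-orbits is dense in $V$,
then $V$ is polar in the sense of Dadok and Kac \cite{DK}.
\end{theorema}

This is a symplectic counterpart of the theorem of Lytchak and
Thorbergsson that a Riemannian orbit space is an orbifold exactly where
the slice representation is polar \cite{LT}. We do not know whether the
condition on invariants holds for every polar representation. That
question is closely related to the conjecture of \cite{BLLT}.

The paper is arranged as follows.
\begin{enumerate}
\item Section~\ref{sec_prelim} fixes the notion of stratification and
puts contact and symplectic quotients in a common setting.
\item Section~\ref{sec_main} deduces Theorems~\ref{thmA} and
\ref{thmB} from a local model and discusses their hypotheses.
\item Section~\ref{sec_model} constructs the local model. Only the
compact isotropy group has to be put in normal form.
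\item Section~\ref{sec_unique} proves Theorems~\ref{thmC} and
\ref{thmD}.
\end{enumerate}

\subsection*{A note on notation}
Manifolds and Lie groups are Hausdorff and second countable. Lie
algebras are written in fraktur, and $Ad^\dagger$, $ad^\dagger$ are the
coadjoint representations. If $G$ acts on $M$, then $G_x$ is the
isotropy group of $x$, $X_M$ is the vector field of $X\in\fg$, and
$\fg\cdot x$ is the tangent space to the orbit. A superscript $H$
denotes fixed points or invariants. The radial vector field of a vector
space or vector bundle is $R$.

\section{Preliminaries}\label{sec_prelim}

\subsection{Partitions and stratifications}
We follow the terminology of \cite{LW}. A {\bf partitioned space} is a
Hausdorff space written as a disjoint union of connected pieces. An
open subset is partitioned by the components of its intersections with
the pieces. Products and open cones $\cone(\Lambda)$ have the evident
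partitions, and $\cone(\emptyset)$ is a point. A space partitioned into
manifolds is {\bf stratified} if each point has a neighborhood
isomorphic to $B\times\cone(\Lambda)$, where $B$ is a ball in its piece
and the {\bf link} $\Lambda$ is a compact stratified space of smaller
dimension.

Let a Lie group $L$ act on a manifold $M$, and let $Z\subset M$ be a
locally closed invariant subset on which the action is proper. Then
$Z/L$ is Hausdorff. Its {\bf canonical partition} consists of the
components of the orbit type sets, that is, of the sets on which the
conjugacy class of the isotropy group is constant.

\begin{remark}\label{rm_iso}
By \cite{Pa}, the isotropy groups of points of $Z$ near $x$ are
conjugate to subgroups of $L_x$. A compact Lie group is not isomorphic
to a proper closed subgroup of itself. Hence each orbit type set is
open and closed in the set on which the isotropy group has the same
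isomorphism class. So the canonical partition depends only on the
isomorphism classes of the isotropy groups.
\end{remark}

A function on an open subset of $Z/L$ is {\bf smooth} if its pullback
to $Z$ extends, near each point, to a smooth function on $M$. A
diffeomorphism is a homeomorphism that identifies smooth functions. A
locally finite partition is a {\bf Whitney stratification} if the space
is locally diffeomorphic to a locally closed subset of some $\R^m$, so
that the pieces become submanifolds and each pair satisfies Whitney's
condition (b). The choice of embedding does not matter. Indeed, suppose
that two embeddings are related by smooth maps $F:\R^m\to\R^{m'}$ and
$F':\R^{m'}\to\R^m$. Then the composite of the diffeomorphisms
$(x,y)\mapsto(x,y+F(x))$ and $(x,y)\mapsto(x-F'(y),y)$ of $\R^{m+m'}$
carries one embedding to the other.

We use three classical theorems.
\begin{itemize}
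\item (Schwarz \cite{S1}.) Let $W$ be a representation of a compact
group $H$. A {\bf Hilbert map} $\sigma:W\to\R^m$ is a map whose
components generate $\R[W]^H$. It induces a diffeomorphism of $W/H$
onto a closed subset of $\R^m$.
\item (Whitney; see \cite[\S9.7]{BCR}.) Let $\cS$, $\cS'$ be disjoint
connected semialgebraic submanifolds of $\R^m$ with
$\cS\subset\overline{\cS'}$. Then condition (b) holds for this pair at
all points of a dense subset of $\cS$.
\item (Thom and Mather; see \cite{Ma,GM}.) A compact subset of $\R^m$
with a Whitney stratification is a stratified space.
\end{itemize}

\subsection{Group actions on contact and symplectic manifolds}
Let a Lie group $\hat G$ act on a symplectic manifold $(P,\omega)$ with
$g^*\omega=\chi(g)\omega$, where $\chi:\hat G\to\R^\times$ is a
character, and put $G=\ker\chi$. Let $\hat G$ act on $\fg^*$ by
$\chi(g)Ad^\dagger(g)$. We call $P$ a {\bf conformal Hamiltonian space}
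if it is equipped with a $\hat G$-equivariant map $\Psi:P\to\fg^*$ such
that
\begin{equation}\label{eq_moment}
d\langle\Psi,X\rangle=-\iota(X_P)\omega\qquad(X\in\fg).
\end{equation}
Hamiltonian spaces are the case $\chi=1$.

The bundle $P\to M$ of a contact $G$-manifold, called its
{\bf symplectic cover} in \cite{GG}, is another example. Let $\lambda$
be the restriction to $P$ of the tautological form of $T^*M$ and put
$\omega=d\lambda$. The group $\hat G=G\times\R^\times$ acts by
cotangent lifts and scalar multiplication, and $\chi(g,c)=c$. We have
$$
(g,c)^*\lambda=c\lambda,\qquad \iota(R)\omega=\lambda,\qquad
\langle\Psi,X\rangle=\lambda(X_P).
$$

\begin{definition}
A {\bf reduction datum} for a conformal Hamiltonian space consists of
$\mu\in\fg^*$, a Lie subgroup $\hat L\subset\hat G_\mu$, and an
invariant open subset $\hat Z\subset\Psi\inv(\mu)$ on which $\hat L$
acts properly. It has {\bf symplectic type} if $\hat\fl=\fg_\mu$. It
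has {\bf contact type} if $P$ is a symplectic cover and
$$
\hat\fl=\{(X,c)\in\hat\fg_\mu\mid\langle\mu,X\rangle=0\}.
$$
\end{definition}

Theorem~\ref{thmB} concerns a datum of symplectic type.
Theorem~\ref{thmA} involves both types.

\begin{lemma}\label{lem_cover}
In the setting of Theorem~\ref{thmA}, put
$$
\hat L=\hat G_\mu\cap(L\times\R^\times),\qquad
\hat Z=\Psi\inv(\mu)\cap\pi\inv(Z).
$$
This is a reduction datum, of contact type if $\fl=\fk_{[\mu]}$ and of
symplectic type otherwise. The map $\pi$ induces a diffeomorphism
$\hat Z/\hat L\to Z/L$ of partitioned spaces. For $p\in\hat Z$ and
$x=\pi(p)$ we have $\hat L_p\cong L_x$, and $\chi$ is trivial on
$\hat L_p$ exactly when $L_x$ preserves a co-orientation of $\xi_x$.
\end{lemma}

\begin{proof}
If $\mu=0$, then $\fl=\fg=\fk_{[0]}$ and $\hat L=L\times\R^\times$. The
map $\hat Z\to Z$ is an $L$-equivariant principal $\R^\times$-bundle.
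So $\hat L$ acts properly and the datum has contact type.

If $\mu\ne0$, then $\hat L\to L$ is an isomorphism and $\hat Z\to Z$ is
an equivariant bijection. Choose $X$ with $\langle\mu,X\rangle=1$. The
inverse bijection is the restriction of the smooth section of $P$
defined by $p(X_M)=1$ on the open set where $X_M\notin\xi$. So again
$\hat L$ acts properly.

To find the type for $\mu\neq0$, recall that $ad^\dagger(\fg)\mu$ is
the annihilator of $\fg_\mu$. If $\mu|_{\fg_\mu}\ne0$, it follows that
$\fg_{[\mu]}=\fg_\mu$ and $\fk_{[\mu]}=\fk_\mu$. If
$\mu|_{\fg_\mu}=0$, there is $X_0\in\fg$ with
\begin{equation}\label{eq_X0}
ad^\dagger(X_0)\mu=-\mu .
\end{equation}
Pairing with $X_0$ gives $\langle\mu,X_0\rangle=0$. Hence
$\fk_\mu=\fg_\mu$ and $\fk_{[\mu]}=\fg_{[\mu]}=\fg_\mu\oplus\R X_0$.
In both cases $\fk_\mu$ has codimension one in $\fg_{[\mu]}$, and $\fl$
is either $\fk_{[\mu]}$ or $\fg_\mu$. These are the two types.

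For every $\mu$, the local sections of $P$ just described show that
$\hat Z/\hat L\to Z/L$ is a diffeomorphism. The group $\hat L_p$
consists of the pairs $(l,c)$ with $l\in L_x$ and $l\cdot p=c\inv p$.
It is compact, so $c=\pm1$. This and Remark~\ref{rm_iso} give the
remaining assertions.
\end{proof}

\begin{definition}\label{def_model}
Let $H$ be a compact Lie group with a character $\chi:H\to\{\pm1\}$.
Let $H$ act linearly on a symplectic vector space $(V,\omega_V)$ with
$h^*\omega_V=\chi(h)\omega_V$. Put
$$
\lambda_V=\tfrac12\iota(R)\omega_V,\qquad
\langle\Phi_V(v),X\rangle=\tfrac12\omega_V(v,Xv)\quad(X\in\fh).
$$
A {\bf linear model} is a quotient $C/H$, with $C\subset W$, of one of
two kinds.
\begin{enumerate}
\item In the {\bf symplectic model}, $W=V$ and $C=\Phi_V\inv(0)$.
\item In the {\bf contact model}, $W=V\times\R$ and
$C=\Phi_V\inv(0)\times\R$. The action is
$h\cdot(v,t)=(hv,\chi(h)t)$ and the contact form is
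$\alpha_W=dt+\lambda_V$.
\end{enumerate}
\end{definition}

The symplectic model is itself the quotient of a datum of symplectic
type. By Lemma~\ref{lem_cover} with $M=W$ and $\mu=0$, the contact
model is the quotient of a datum of contact type.

\section{Proof of the stratification theorems}\label{sec_main}

As in \cite{SL,LW}, we first pass to a linear model and then analyze
the model. The first step is the following proposition, which is proved
in Section~\ref{sec_model} without using the present section.

\begin{proposition}\label{prop_model}
Let $(\mu,\hat L,\hat Z)$ be a reduction datum of symplectic or contact
type. Let $p\in\hat Z$ and $H=\hat L_p$. There are a linear model $C/H$
of the same type with character $\chi|_H$, an invariant ball
$B\subset W$ about $0$, and an $H$-equivariant embedding $j:B\to P$
with $j(0)=p$, such that:
\begin{enumerate}
\item $j^*\omega=\omega_V$ in the symplectic case, and
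$j^*\lambda=\alpha_W$ in the contact case;
\item the map $[l,w]\mapsto l\cdot j(w)$ is an immersion of
$\hat L\times_HB$, and it takes $\hat L\times_H(B\cap C)$
homeomorphically onto an open subset of $\hat Z$;
\item the induced map of $(B\cap C)/H$ onto an open subset of
$\hat Z/\hat L$ is a diffeomorphism of partitioned spaces.
\end{enumerate}
\end{proposition}

The orbit type set of the vertex in $(B\cap C)/H$ is the ball
$B\cap W^H$. So the proposition already shows that the pieces of
$\hat Z/\hat L$ are manifolds, and that any diffeomorphism onto a
subset of $\R^m$ takes them to submanifolds.

\begin{lemma}\label{lem_linear}
Let $C/H$ be a linear model. Fix an invariant inner product on $W$, let
$S$ be the unit sphere of $W_1=(W^H)^\perp$, and put
$\Lambda=(C\cap S)/H$. The canonical partition of $C/H$ is a finite
Whitney stratification, $\Lambda$ is a compact stratified space, and
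$$
C/H\cong W^H\times\cone(\Lambda)
$$
as partitioned spaces. If $\chi=1$, then for a suitable inner product
$\Lambda$ is the contact quotient $S\red H$ of a standard sphere.
\end{lemma}

\begin{proof}
If $v_0\in V^H$ and $X\in\fh$, then $Xv_0=0$ and
$\omega_V(v_0,Xv)=-\omega_V(Xv_0,v)=0$. So
$\Phi_V(v+v_0)=\Phi_V(v)$. Therefore translations by $W^H$ and positive
dilations preserve $C$. They also preserve isotropy groups, and hence
every piece. This gives the product decomposition.

Choose a Hilbert map $\sigma$ whose components are linear coordinates
on $W^H$ and homogeneous invariants of $W_1$, one of which is
$|w_1|^2$. A representation of a compact group has finitely many orbit
types, and the orbit type sets are semialgebraic. Thus $\sigma$
identifies the pieces of $C/H$ with finitely many semialgebraic sets.
They are submanifolds, by Proposition~\ref{prop_model} applied to the
model itself.

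The piece $W^H$ lies in the closure of every other piece $\cS'$. By
Whitney's theorem, condition (b) holds for this pair at some point of
$W^H$. Translations by $W^H$ correspond under $\sigma$ to translations
of $\R^m$, so it holds at all points of $W^H$. This proves condition
(b) at the vertex of every linear model. By
Proposition~\ref{prop_model}, each point of $C/H$ corresponds to the
vertex of some linear model under a local diffeomorphism of partitioned
spaces. So condition (b) holds everywhere.

The set $\sigma(C\cap S)$ is the intersection of $\sigma(C)$ with the
affine subspace on which the coordinates of $W^H$ vanish and
$|w_1|^2=1$. This subspace is transverse to all pieces, because they
are invariant under translations by $W^H$ and under dilations. A
transverse intersection inherits condition (b). So $\Lambda$ is
stratified, by the theorem of Thom and Mather.

If $\chi=1$, then $W_1$ is a symplectic subspace of $V$. Take the inner
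product on it from an invariant compatible complex structure. Then
$\lambda_V|_S$ is the standard contact form and $\Phi_V|_S$ is its
moment map, as in \cite{LW}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmA} and \ref{thmB}]
By Lemma~\ref{lem_cover}, each quotient has the form $\hat Z/\hat L$
for a datum of symplectic or contact type.
Proposition~\ref{prop_model} and Lemma~\ref{lem_linear} give local
finiteness, condition (b), the conical neighborhoods and the links. It
remains to describe the geometry of a stratum $\cS$.

Let $Q\subset\hat Z$ be the preimage of $\cS$ and let $p\in Q$. By
Proposition~\ref{prop_model}(2), $Q$ is a submanifold of $P$. Near the
orbit of $p$ it is $\hat L/H\times(B\cap W^H)$, and the map $Q\to\cS$
is the projection to the second factor.

In Theorem~\ref{thmB}, the form $\omega|_Q$ is invariant, and by
\eqref{eq_moment} its kernel contains the orbit directions. So it
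descends to $\cS$. In the chart it is the symplectic form
$\omega_V|_{V^H}$.

For a datum of contact type, $\lambda$ vanishes on the orbits in
$\hat Z$, since $\lambda(X_P+cR)=\langle\mu,X\rangle=0$ there for
$(X,c)\in\hat\fl$. If $\chi|_H=1$, it follows that
$\lambda|_Q=\chi(l)\,\alpha_W|_{W^H}$ in the coordinates above, where
$W^H=V^H\times\R$. So $\ker\lambda|_Q$ is the preimage of a contact
structure on $\cS$. This structure is induced by $\xi$, because
$\ker\lambda=d\pi\inv(\xi)$.
\end{proof}

\begin{remark}
If $\chi|_H\ne1$, then $\alpha_W$ vanishes on $W^H$, and the preimage
of the stratum in $M$ is tangent to $\xi$. So the condition on $L_x$ in
the last part of Theorem~\ref{thmA} is necessary.
\end{remark}

\begin{corollary}\label{cor_willett}
Let $G$ act properly on $M$, preserving a contact form with moment map
$\Phi$. Suppose that $Z=\Phi\inv(\R^+\mu)$ is not empty. The following
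are equivalent:
\begin{enumerate}
\item $K_\mu$ is closed in $G$;
\item the canonical partition makes $Z/K_\mu$ a stratified space;
\item $Z/K_\mu$ is Hausdorff.
\end{enumerate}
\end{corollary}

\begin{proof}
A closed subgroup acts properly, so (1) implies (2) by
Theorem~\ref{thmA}. By definition (2) implies (3). Assume (3) and let
$x\in Z$. The orbit $K_\mu\cdot x$ is closed in $Z$, so $K_\mu G_x$ is
closed in $G_\mu$. Since $G_x$ is compact and $\fg_x\subset\fk_\mu$,
this set is a finite union of cosets of $K_\mu$. It contains the
connected group $\overline{K_\mu}$, which therefore has the same
dimension as $K_\mu$ and equals it.
\end{proof}

We end the section with examples concerning properness.

\begin{example}
The Hamiltonian flow of $\frac12y^2-(1+x^2)\inv$ on $\R^2$ is proper on
the zero level set, which consists of two nonperiodic orbits. Every
invariant neighborhood of this set contains periodic orbits. So
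Theorem~\ref{thmB} cannot be reduced to the case of proper actions by
shrinking $M$.
\end{example}

\begin{example}
Let $f\ge0$ be a smooth function that vanishes exactly on a Cantor set
in a closed symplectic or co-oriented contact manifold. The Hamiltonian
or contact flow of $f$ fixes this set pointwise. The quotient at zero
is the Cantor set, which is Hausdorff and has no stratification.
\end{example}

In the last example the isotropy groups are not compact. The next one
shows that this is not the only obstruction. It borrows from Green
\cite{Gr} the idea of orbits that pass twice near their limit.

\begin{example}\label{ex_sharp}
We construct a free action, preserving a contact form, whose quotient
at zero is Hausdorff and connected but is not a manifold. Let
$V=\C^2$ and $\rho=\frac12|v|^2$. Let $Y=\R^2\times V\times\R$, with
coordinates $(s,\eta,v,t)$ and contact form
$\alpha=dt+\eta\,ds+\lambda_V$. Define
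\begin{align*}
\tau(s,\eta,v,t)&=(-s,-\eta,-v,t),\\
\psi(s,\eta,v,t)&=\bigl(s+1/\rho,\ \eta,\ e^{-i\eta/\rho^2}v,\
t+\eta/\rho\bigr)\qquad(v\ne0).
\end{align*}
Then $\tau^*\alpha=\alpha$ and $\tau\psi\tau=\psi\inv$. Also
$$
\psi^*\alpha-\alpha=d(\eta/\rho)+\eta\,d(1/\rho)-\rho\,d(\eta/\rho^2)=0 .
$$
Take two copies of $Y$. Glue each point $y$ with $v\neq0$ in the first
copy to $\psi(y)$ in the second. The graph of $\psi$ is closed in
$Y\times Y$, because $1/\rho\to\infty$ as $v\to0$. So the result is a
Hausdorff manifold $M$ with a contact form.

Translations in $s$ commute with $\psi$, so they act on $M$. Since
$\tau\psi\tau=\psi\inv$, applying $\tau$ and exchanging the two copies
is a well defined involution of $M$. Together these give an action of
$G=\R\rtimes\{\pm1\}$ that preserves the form and has moment map
$\eta$.

The translations act freely. A fixed point of any other element has
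$\eta=0$. On $Z_0=\{\eta=0\}$ the functions $v$ and $t$ are well
defined, so such a fixed point also has $v=0$. But these points are not
glued, and they are sent to the other copy. Hence $G$ acts freely.

The map $Z_0\to(\C^2/{\pm1})\times\R$ given by $(\pm v,t)$ is
continuous, open and onto, and its fibers are the orbits. So
$$
Z_0/G\cong(\C^2/{\pm1})\times\R=\cone(\R P^3)\times\R .
$$
This space is Hausdorff and its canonical partition has a single piece.
It is not a manifold, since its local homology along the singular line
has torsion. Omitting $t$ gives a symplectic example with quotient
$\C^2/{\pm1}$.
\end{example}

\section{Local models of the quotients}\label{sec_model}

We need the equivariant Darboux theorems at a fixed point, allowing a
sign.

\begin{lemma}\label{lem_darboux}
Let a compact group $H$ act on a manifold $\Sigma$ fixing $p$, and let
$\chi:H\to\{\pm1\}$ be a character.
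\begin{enumerate}
\item Let $\omega$ be a symplectic form with $h^*\omega=\chi(h)\omega$,
and put $V=(T_p\Sigma,\omega_p)$. There is an equivariant germ of a
diffeomorphism $j:(V,0)\to(\Sigma,p)$ with $j^*\omega=\omega_V$.
\item Let $\alpha$ be a contact form with $h^*\alpha=\chi(h)\alpha$,
and put $V=(\ker\alpha_p,d\alpha_p)$. There is an equivariant germ of a
diffeomorphism $j:(V\times\R,0)\to(\Sigma,p)$ with
$j^*\alpha=dt+\lambda_V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Linearize the action with the exponential map of an invariant
metric. The radial homotopy operator gives a primitive $\beta$ of
$\omega-\omega_V$ that vanishes at $0$ and satisfies
$h^*\beta=\chi(h)\beta$. Both sides of Moser's equation
$$
\iota(Y_s)\bigl(\omega_V+s(\omega-\omega_V)\bigr)=-\beta
$$
involve forms that transform by $\chi$. So $Y_s$ is invariant, and its
time one flow is the required map.

(2) Choose an invariant hypersurface $\Sigma_0$ through $p$ tangent to
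$V$. The Reeb field $Y$ satisfies $h_*Y=\chi(h)Y$. Its flow identifies
a neighborhood of $p$ equivariantly with a neighborhood in
$\Sigma_0\times\R$, and there $\alpha=dt+\alpha_0$ with
$\alpha_0=\alpha|_{\Sigma_0}$. By (1) we may assume that $\Sigma_0$ is
a ball in $V$ and $d\alpha_0=\omega_V$. Write $\alpha_0=\lambda_V+df$
with $f(0)=0$. Then $h^*f=\chi(h)f$, and we replace $t$ by $t+f$.
\end{proof}

The action of $\hat L$ on $P$ need not have slices. We use a small
transversal to the orbit instead, and solve the regular part of the
equation $\Psi=\mu$ on it. This splitting of the equation goes back to
\cite{AMM} and is also used in \cite{DR}.

\begin{proof}[Proof of Proposition~\ref{prop_model}]
The group $H$ is compact, so $\chi(H)\subset\{\pm1\}$ and
$\fh\subset\fg_p$. Conversely, $\fg_p\subset\fg_\mu$ by equivariance.
In the contact case we also have
$\langle\mu,X\rangle=\lambda(X_P(p))=0$ for $X\in\fg_p$. So
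$\fg_p\subset\hat\fl$ in both cases, and $\fh=\fg_p$.

Put $N=\ker d\Psi_p$. It contains $\hat\fl\cdot p$. By
\eqref{eq_moment} and equivariance,
\begin{equation}\label{eq_kernel}
N=(\fg\cdot p)^\omega,\qquad
\ker(\omega|_N)=N\cap\fg\cdot p=\fg_\mu\cdot p .
\end{equation}

\smallskip\noindent{\it Step 1: a slice for the level set.}
Choose an $H$-invariant disk $D$ through $p$ with
$T_pP=\hat\fl\cdot p\oplus T_pD$. After shrinking $D$, we have
$D\cap\Psi\inv(\mu)\subset\hat Z$, and the equivariant map
$$
a:\hat L\times_HD\to P,\qquad a([l,q])=l\cdot q,
$$
is a local diffeomorphism. Since $\hat Z$ is invariant,
$a\inv(\hat Z)=\hat L\times_H(D\cap\hat Z)$.

We claim that $a$ is injective on this set when $D$ is small enough. If
not, there are $q_n,q_n'\in D\cap\hat Z$ tending to $p$ and
$l_n\in\hat L\setminus H$ with $l_n\cdot q_n=q_n'$. The action on
$\hat Z$ is proper, so we may assume that $l_n$ converges. The limit
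lies in $H$. Then $[l_n,q_n]$ and $[1,q_n']$ are distinct points that
tend to $[1,p]$ and have the same image. This contradicts local
injectivity. Hence $a$ maps $\hat L\times_H(D\cap\hat Z)$
homeomorphically onto an open subset of $\hat Z$.

\smallskip\noindent{\it Step 2: the regular equations.}
Choose an $H$-invariant splitting $\fg=\fh\oplus\fm$. Let $\Psi_\fh$
and $\Psi_\fm$ be the restrictions of $\Psi-\mu$ to the two summands.
The map $\fm\to\fg\cdot p$ is an isomorphism, so $d\Psi_\fm$ is onto at
$p$ and has kernel $N$. Since $\hat\fl\cdot p\subset N$, its
restriction to $T_pD$ is still onto. After shrinking $D$, the set
$\Sigma=D\cap\Psi_\fm\inv(0)$ is an $H$-invariant submanifold with
\begin{equation}\label{eq_sigma}
N=\hat\fl\cdot p\oplus T_p\Sigma,\qquad
D\cap\hat Z=\Sigma\cap\Psi_\fh\inv(0).
\end{equation}

\smallskip\noindent{\it Step 3: the form on $\Sigma$.}
For symplectic type, \eqref{eq_kernel} and \eqref{eq_sigma} show that
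$\omega|_\Sigma$ is symplectic near $p$. For contact type we show that
$\lambda|_\Sigma$ is a contact form near $p$. There are two cases.

Suppose that $\mu|_{\fg_\mu}\ne0$. Then $\hat\fg_\mu=\fg_\mu$ and
$\hat\fl=\fk_\mu$. Since $\lambda(X_P(p))=\langle\mu,X\rangle$, the
space $\hat\fl\cdot p$ is the hyperplane in $\fg_\mu\cdot p$ cut out by
$\lambda$. By \eqref{eq_kernel} and \eqref{eq_sigma}, the kernel of
$\omega$ on $T_p\Sigma$ is $T_p\Sigma\cap\fg_\mu\cdot p$, and this is a
complement to that hyperplane. So the kernel is a line on which
$\lambda\neq0$, which is the contact condition.

Suppose that $\mu|_{\fg_\mu}=0$. Then
$\hat\fl=\fg_\mu\oplus\R(X_0,1)$ with $X_0$ as in \eqref{eq_X0}; for
$\mu=0$ take $X_0=0$. Put $u=(X_0)_P(p)+R(p)\in N$. This vector is not
in $\fg_\mu\cdot p$, because $\fh\subset\fg$. Hence
$\R u\oplus T_p\Sigma$ is a complement to $\fg_\mu\cdot p$ in $N$. It
is therefore symplectic, of some dimension $2n$. By \eqref{eq_moment},
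$\iota(u)\omega=\lambda$ on $N$. So
$n\,\lambda\wedge\omega^{n-1}=\iota(u)\omega^n$ is nonzero on
$T_p\Sigma$.

\smallskip\noindent{\it Step 4: linearization.}
Lemma~\ref{lem_darboux} gives an equivariant open embedding
$j:B\to\Sigma$ satisfying (1). In the symplectic case,
$\Psi_\fh\circ j$ and $\Phi_V$ are moment maps for the same action and
both vanish at $0$, so they agree. In the contact case $\mu|_\fh=0$,
and for $X\in\fh$
$$
\langle\Psi_\fh(j(v,t)),X\rangle=\alpha_W(X_W(v,t))
=\langle\Phi_V(v),X\rangle .
$$
In both cases $j\inv(\hat Z)=B\cap C$. Now (2) follows from Step~1 and
\eqref{eq_sigma}.

By (2), the map in (3) is an open embedding, and $\hat L_{j(w)}=H_w$
for $w\in B\cap C$. It respects the partitions by Remark~\ref{rm_iso}.
It is smooth because $j$ is. Conversely, take a smooth function on an
open subset of $(B\cap C)/H$. By a partition of unity and averaging, it
extends near any given $H$-orbit to an invariant smooth function on an
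open subset of $D$. This defines an $\hat L$-invariant function on an
open subset of $\hat L\times_HD$. Composing with local inverses of $a$
gives the required local extensions to $P$.
\end{proof}

\section{Uniqueness of the local models}\label{sec_unique}

From now on $V$ is a unitary representation of a compact group $H$. The
real inner product is $(\cdot,\cdot)$ and $\omega_V(u,w)=(iu,w)$. Put
$C=\Phi_V\inv(0)$, so that $V_0=C/H$.

\subsection{Structures on a linear model}
Let $Q\subset C$ be the preimage of a stratum $\cS$, and let $v\in Q$.
Apply the construction of Section~\ref{sec_model} with
$T_vD=(\fh\cdot v)^\perp$. It gives
\begin{equation}\label{eq_tangent}
T_vQ=\fh\cdot v\oplus E_v,\qquad
E_v=V^{H_v}\cap(\fh_\C\cdot v)^\perp .
\end{equation}
The spaces $\fh\cdot v$, $i\fh\cdot v$ and $E_v$ are mutually
orthogonal. The complex subspace $E_v$ is identified with the tangent
space of $\cS$, and this defines the metric and complex structure of
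$\cS$.

The Hamiltonian vector field $\Xi_F$ of an invariant function $F$,
defined by $\iota(\Xi_F)\omega_V=-dF$, is tangent to each $Q$. Hence
$\{F,F'\}=\Xi_FF'$ induces a Poisson bracket on $V_0$, which restricts
to the symplectic bracket on each stratum \cite{SL}. Let
$\cA=\bigoplus\cA_m$ be the graded Poisson algebra of restrictions to
$C$ of real invariant polynomials.

A {\bf symplectomorphism} is a diffeomorphism that preserves brackets.
It is {\bf graded regular} if it identifies the graded algebras $\cA'$
and $\cA$. A co-orientation preserving {\bf contactomorphism} of
contact models is a diffeomorphism $\phi$ that takes strata to strata
and satisfies $\phi^*\alpha'=f\alpha$ on all of them, for one smooth
positive function $f$.

Symplectomorphisms also preserve strata (cf.\ \cite{SL}). Indeed, a
Hilbert map embeds each stratum, so the differentials of $\cA$ span its
cotangent spaces. Thus the rank of the bracket at a point is the
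dimension of its stratum. All other nearby strata have larger
dimension. So the strata are the components of the sets of constant
rank.

We need two facts from invariant theory.
\begin{itemize}
\item (Kempf and Ness \cite{KN}.) An $H_\C$-orbit is closed exactly
when it meets $C$, and then it meets $C$ in one $H$-orbit. Hence
$\C[V]^H$ embeds in $\cA\otimes\C$ and separates the points of $V_0$.
\item (Luna \cite{Lu}.) For $v\in C$ the stabilizer in $H_\C$ is
$(H_v)_\C$ \cite{DK}, and $w\mapsto v+w$ induces a map
$(\fh_\C\cdot v)^\perp\red(H_v)_\C\to V\red H_\C$ that is \'etale at
$0$. The space $E_v$ is a factor of the source. Hence the differentials
at $v$ of the elements of $\C[V]^H$ have no common kernel in $E_v$.
\end{itemize}

Put $\rho=\frac12|v|^2\in\cA_2$, so that $\Xi_\rho(v)=iv$. The operator
$\{\rho,\cdot\}$ multiplies a polynomial of bidegree $(a,b)$ by
$i(a-b)$. So it is diagonalizable on $\cA_m\otimes\C$, and its
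eigenvalues are imaginary with modulus at most $m$. The eigenspace for
$im$ is the space $\C[V]^H_m$ of holomorphic invariants of degree $m$.
Our aim is to recover $\rho$ from the Poisson algebra, up to an
automorphism.

\subsection{Proof of Theorem~\ref{thmC}}
The first step is a rescaling argument, of the kind used for
automorphisms of quotient varieties in \cite{S2}.

\begin{lemma}\label{lem_graded}
If the germs of $V_0$ and $V_0'$ at the vertices are symplectomorphic,
then there is a graded regular symplectomorphism $V_0\to V_0'$.
\end{lemma}

\begin{proof}
Let $\phi$ be the given germ. Extend $\phi^*\rho'$ to an invariant
smooth function near $0\in V$. Its differential at $0$ is invariant, so
it is determined by its restriction to $V^H$. On $V^H\subset C$ the
function has a minimum at $0$. So the differential vanishes, and
$|\phi(y)|=O(|y|)$.

Let $f\in\cA'_m$ and let $F$ be an invariant smooth extension of
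$\phi^*f$. Then $F=O(|v|^m)$ on $C$. Restricting to the rays in $C$
shows that the Taylor terms $F_k$ with $k<m$ vanish on $C$. After
subtracting them we may assume that $F$ vanishes to order $m$ at $0$.
Put $\theta f=F_m|_C\in\cA_m$ and $\phi_s(y)=s\inv\phi(sy)$. Then
\begin{equation}\label{eq_limit}
\phi_s^*f\to\theta f\qquad(s\to0^+)
\end{equation}
uniformly on compact sets. So $\theta:\cA'\to\cA$ is a homomorphism of
graded algebras.

Let $\tilde f\in\cA'_n$, with an extension $\tilde F$ chosen in the
same way, and assume that $m,n\ge1$. Then $\{F,\tilde F\}$ extends
$\phi^*\{f,\tilde f\}$, and it equals
$\{F_m,\tilde F_n\}+O(|v|^{m+n-1})$. So $\theta$ preserves brackets.

Apply \eqref{eq_limit} to the components of a homogeneous Hilbert map
of $V'$. Since this map embeds $V_0'$ as a closed set, $\phi_s$
converges locally uniformly to a map $\phi_0:V_0\to V_0'$ with
$\phi_0^*=\theta$. The map $\phi_0$ is smooth by Schwarz's theorem. The
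same argument applies to $\phi\inv$, and the two limits are inverse to
each other because the convergence is locally uniform.
\end{proof}

The next lemma is the main point.

\begin{lemma}\label{lem_norm}
Let $\phi:V_0\to V_0'$ be a graded regular symplectomorphism. After
composing $\phi$ with the automorphism of $V_0$ induced by a linear
$H$-equivariant symplectomorphism of $V$, we have $\phi^*\rho'=\rho$.
\end{lemma}

\begin{proof}
Put $\kappa=\phi^*\rho'$. The operator $\{\kappa,\cdot\}$ on
$\cA_m\otimes\C$ is conjugate to $\{\rho',\cdot\}$ on
$\cA'_m\otimes\C$. So it is diagonalizable, and its eigenvalues are
imaginary with modulus at most $m$.

We first arrange that $\{\rho,\kappa\}=0$. Represent $\kappa$ by an
invariant quadratic form $q$ on $V$. The real Jordan decomposition of
$\Xi_q\in\mathfrak{sp}(V)$ commutes with $H$. It gives a sum
$q=q_e+q_h+q_n$ of commuting invariant quadratic forms whose vector
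fields are elliptic, hyperbolic and nilpotent. The induced operators on
the polynomials of degree $m$, and hence on the subquotient $\cA_m$,
have the same three types. By uniqueness of the Jordan decomposition,
$q_h$ and $q_n$ act as zero on $\cA$. So they are constant on each
stratum. As strata are invariant under dilations, they vanish on $C$.
We may therefore take $q=q_e$.

The flow of $\Xi_q$ and the group $H$ now generate a relatively compact
subgroup of $Sp(V)$. Choose a compatible complex structure $J$ that it
preserves. The operator $-iJ$ is positive, symplectic and
$H$-equivariant, and its positive square root conjugates $J$ to $i$.
After this change of coordinates $\Xi_q$ is complex linear, so
$\{\rho,\kappa\}=0$.

Next we show that $\kappa\le\rho$. We may assume that $V_0$ is not a
point. By homogeneity, $\kappa/\rho$ attains a maximum $c>0$ at some
point $y$ other than the vertex. The function $c\rho-\kappa$ has a
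minimum at $y$, so its differential along the stratum of $y$ vanishes.
Hence
\begin{equation}\label{eq_critical}
\{\kappa,f\}(y)=c\,\{\rho,f\}(y)\qquad(f\in\cA\otimes\C).
\end{equation}
By the theorem of Kempf and Ness there are $m>0$ and $f\in\C[V]^H_m$
with $f(y)\ne0$. The space $\C[V]^H_m$ is an eigenspace of
$\{\rho,\cdot\}$, so it is preserved by the diagonalizable operator
$\{\kappa,\cdot\}$. We can therefore choose $f$ to be an eigenvector of
$\{\kappa,\cdot\}$. By \eqref{eq_critical} its eigenvalue is $icm$. The
bound on the eigenvalues gives $c\le1$.

Finally, $\rho'$ commutes with $(\phi\inv)^*\rho$. So the last
paragraph applies to $\phi\inv$ with no further change of coordinates,
and gives $\rho\le\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
(1)$\Rightarrow$(2). Let $\phi^*\alpha'=f\alpha$, and extend $f$ to a
positive invariant function near $0\in W=V\times\R$. The symplectic
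representations $(V,f(0)\omega_V)$ and $(V,\omega_V)$ are isomorphic.
So Lemma~\ref{lem_darboux} gives an equivariant germ $j$ of a
diffeomorphism of $(W,0)$ with $j^*(f\alpha_W)=\alpha_W$. It preserves
the zero level set, which does not depend on the contact form.
Replacing $\phi$ by $\phi\circ j$, we may assume that $f=1$.

Then $\phi$ preserves the Reeb field $\partial/\partial t$ on each
stratum. So it has the form $\phi(y,t)=(\bar\phi(y),t+b(y))$, and so
does its inverse. Thus $\bar\phi$ is a germ of a diffeomorphism
$V_0\to V_0'$. It is symplectic on the strata because $\phi$ preserves
$d\alpha$. So it preserves brackets.

(2)$\Rightarrow$(3). By Lemmas~\ref{lem_graded} and \ref{lem_norm}
there is a graded regular symplectomorphism $\phi$ with
$\phi^*\rho'=\rho$. It matches the eigenspaces of $\{\rho',\cdot\}$ and
$\{\rho,\cdot\}$ in each degree. So it identifies $\C[V']^{H'}$ with
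$\C[V]^H$. On each stratum, $df\circ d\phi$ is therefore complex linear
for all $f\in\C[V']^{H'}$. The forms $df$ are complex linear and have
no common kernel, so $d\phi$ is complex linear. It is also symplectic,
so it is an isometry.

The link is the subset of $V_0$ on which $\cA_1$ vanishes and
$\rho=\frac12$, so $\phi$ takes link to link. On each stratum
$\lambda_V$ descends to half the contraction of the symplectic form
with the generator of the dilations. Since $\phi$ commutes with the
dilations, it preserves this form. This proves the assertion about
links.

(3)$\Rightarrow$(1). As just seen, a graded regular symplectomorphism
$\phi$ preserves the forms induced by $\lambda_V$ and $\lambda_{V'}$.
So $\phi\times\mathrm{id}$ is a contactomorphism.
\end{proof}

\subsection{Orbifold points}
By Theorem~\ref{thmC}, curvature is an obstruction to symplectomorphism.
The next lemma is a form of the curvature formula for K\"ahler
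quotients (cf.\ \cite[Ch.~VII]{Ko}). We include the proof because the
action need not be free.

\begin{lemma}\label{lem_flat}
If the stratum through the image of $v\in C$ is flat, then
$E_v\subset C$.
\end{lemma}

\begin{proof}
The map $Q\to\cS$ is a Riemannian submersion with horizontal spaces
$E_v$. Let $A$ be its O'Neill tensor and let $\II$ be the second
fundamental form of $Q$ in $V$. For $u,w\in E_v$ we have
$A(u,w)\in\fh\cdot v$. The vector $\II(u,w)$ is normal to $Q$ and fixed
by $H_v$, so it lies in $i\fh\cdot v$ by \eqref{eq_tangent}.

A horizontal vector field is orthogonal to the fields $Xv$ and $iXv$
for all $X\in\fh$. Differentiating these relations gives
$$
(A(u,w),Xv)=-(w,Xu),\qquad(\II(u,w),iXv)=-(w,iXu).
$$
Hence $\II(iu,iu)=\II(u,u)$, $\II(u,iu)=0$ and $|A(u,iu)|=|\II(u,u)|$.
For a unit vector $u$, the formulas of Gauss and O'Neill give
$$
\sec(u,iu)=|\II(u,u)|^2+3|A(u,iu)|^2=4|\II(u,u)|^2 .
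$$
So flatness implies $\II(u,u)=0$. Since
$(\II(u,u),iXv)=2\langle\Phi_V(u),X\rangle$, we get $u\in C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
We begin with an observation. Let $\fc\subset C$ be a complex subspace,
and let $w\in\fc$ lie over an open stratum of the same dimension as
$\fc$. Then $\fc\subset T_wQ\cap iT_wQ=E_w$, so $\fc=E_w$. Thus the map
$\fc\to V_0$ is a local holomorphic isometry near $w$.

Suppose that $V_0$ is a symplectic orbifold near the vertex. Take an
orbifold Darboux chart centered there. By Theorem~\ref{thmC} there is a
graded regular holomorphic isometry $\phi:V_0\to\C^n/\Gamma$, with
$\Gamma\subset U(n)$ finite. Choose $v\in C$ over the stratum of free
$\Gamma$-orbits, which is open and flat. By Lemma~\ref{lem_flat},
$\fc=E_v$ is contained in $C$. It has complex dimension $n$, and it
contains $v$ because $\Phi_V(v)=0$.

By the observation, the map $\fc\to V_0\to\C^n/\Gamma$ lifts near $v$
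to a local holomorphic isometry $\ell$ from $\fc$ to $\C^n$. Such a map
is affine. It commutes with dilations close to $1$, so it is linear and
unitary. For $f\in\R[\C^n]^\Gamma$, the polynomials $f\circ\ell$ and
$(\phi^*f)|_\fc$ agree near $v$, and hence everywhere. Identify $\fc$
with $\C^n$ by $\ell$. Then $\fc\to V_0\cong\C^n/\Gamma$ is the
quotient map. It is onto, so $C=H\cdot\fc$. Since $\phi$ is graded
regular, $\R[V]^H|_\fc=\R[\fc]^\Gamma$.

Conversely, assume these two equalities. A Hilbert map for $H$ then
restricts to a Hilbert map for $\Gamma$, and it has the same image on
$\fc$ as on $C$. By Schwarz's theorem, $\fc/\Gamma\to V_0$ is a
diffeomorphism. By the observation it is symplectic on a dense open
set, so it preserves brackets.

Finally, suppose in addition that the union of the closed orbits is
dense. This union is $H_\C\cdot\fc$, so $V=\fh_\C\cdot w+\fc$ for some
$w\in\fc$. Since $\Phi_V$ vanishes on the complex subspace $\fc$,
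polarization gives $\fh_\C\cdot\fc\perp\fc$. Therefore
$\fh_\C\cdot\fc\subset\fc^\perp=\fh_\C\cdot w$. The orbit of $w$ is
closed and $\dim\fc=\dim V\red H_\C$. These properties say that $V$ is
polar.
\end{proof}

\end{document}
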